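\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\RMO}{\textsc{Rooted Maximum Leaf Outbranching}}
\newcommand{\ml}{\mathit{maxleaf}}

\title{Directed trees with many leaves: a subquadratic kernel and a $17/2$-approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\RMO{} asks whether a digraph has a spanning directed tree with a given root and at least $k$ leaves. Daligault and Thomass\'e gave a kernel with $O(k^2)$ vertices and a factor $92$ approximation algorithm, and asked whether there is a linear kernel. We give a kernel with $O(k^{3/2})$ vertices and a factor $17/2$ approximation algorithm. We also show that there is no kernel with $O(k)$ vertices, or even $O(k(\log k)^{1/2-\varepsilon})$ vertices, unless every language in coNP has nondeterministic circuits of size $2^{n^{o(1)}}$.
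\end{abstract}

\section{Introduction}

An \emph{outbranching} of a digraph is a spanning tree whose arcs all point away from a root. Its \emph{leaves} are the vertices with no child. This paper is about the following problem.

\medskip
\noindent\RMO:

\textbf{Input}: A digraph $D$, a root $r$ and an integer $k$.

\textbf{Output}: TRUE if some outbranching of $D$ with root $r$ has $k$ leaves or more, and FALSE otherwise.
\medskip

The problem is NP-complete, already for acyclic digraphs \cite{AFGKS}. We study what can still be done in polynomial time, by approximation and by kernelization. A \emph{kernel} is a polynomial-time algorithm that replaces an instance by an equivalent one whose size is bounded in terms of $k$. We measure it by the number of vertices of the output.

For undirected graphs there is a linear kernel \cite{EFLR}, and the approximation factor $2$ of \cite{Solis} has recently been brought below $3/2$ \cite{ZZ}. Acyclic digraphs also have a linear kernel \cite{DGKY}, and approximation factors $2$ \cite{SSW}, $7/5$ \cite{FL} and $4/3$ \cite{Neu}. Linear kernels are known for digraphs excluding a fixed minor as well \cite{BKPS}.

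Less is known for general digraphs. Drescher and Vetta \cite{DV} obtained the factor $O(\sqrt{OPT})$, and Binkele-Raible et al.\ \cite{BFF} obtained a cubic kernel. Daligault and Thomass\'e \cite{DT} improved these to the factor $92$ and a quadratic kernel. They asked for a small constant factor and for a linear kernel. To our knowledge neither of their bounds has been improved since. The closest later work is by Kundu, Panolan, Saurabh, Xue and Zehavi \cite{KPSXZ}, who give a $(1+\varepsilon)$-\emph{approximate} kernel with $O(k/\varepsilon)$ vertices. Such a kernel need not preserve the answer.

We improve both bounds of \cite{DT}, to $O(k^{3/2})$ vertices (Theorem~\ref{kernel}) and to the factor $17/2$ (Theorem~\ref{approx}). Both algorithms are deterministic. We also answer the linear kernel question in the negative (Theorem~\ref{lower}), assuming that some language in coNP has no nondeterministic circuits of size $2^{n^{o(1)}}$. This assumption is the subexponential analogue of $\mathrm{coNP}\not\subseteq\mathrm{NP/poly}$, and is stronger than it. The recently announced $2^{o(n)}$-time algorithms for 3-SAT (see \cite{KPSXZ}) are far from contradicting it.

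Section~\ref{sbounds} proves the combinatorial bound behind the approximation. Section~\ref{srules} gives the reduction rules, and Section~\ref{skernel} bounds the size of the kernel. The lower bound is proved in Section~\ref{slower}, and the approximation algorithm is given in Section~\ref{sapprox}.

\section{Combinatorial Bounds}\label{sbounds}

Digraphs are loopless and have at least two vertices, and all outbranchings have root $r$. We write $\ml(D)$ for the largest number of leaves of an outbranching of $D$, and $x^+$ for $\max(x,0)$. An outbranching in which each vertex $u$ has $d(u)$ children has exactly
\begin{equation}\label{count}
1+\sum_u (d(u)-1)^+
\end{equation}
leaves.

Let $L\subseteq V(D)-r$. An \emph{$L$-path} is a directed path starting at $r$ with no interior vertex in $L$. Its last vertex is \emph{$L$-reachable}. The set $L$ is \emph{feasible} if every vertex is $L$-reachable. A search from $r$ that never expands a vertex of $L$ shows that $L$ is feasible if and only if some outbranching has all of $L$ among its leaves. Hence $\ml(D)$ is the largest size of a feasible set.

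Suppose that all vertices are reachable from $r$. A vertex $x\ne r$ is a \emph{cutvertex} if $\{x\}$ is not feasible. Following \cite{DT}, we call $D$ \emph{2-connected} if moreover it has no cutvertex, $r$ has indegree $0$ and outdegree at least $2$, and the outneighbours of $r$ have no other in-neighbour. We use the following known result, which adapts \cite{CR}. See also \cite{GT} for an algorithm.

\begin{lemma}[{\cite[Lemma 1]{DT}}]\label{order}
If $D$ is 2-connected, one can find in polynomial time a linear order $<$ on $V(D)-r$ in which every vertex $x$ is an outneighbour of $r$ or has in-neighbours $u,v$ with $u<x<v$.
\end{lemma}

Let $T$ be an outbranching. An arc $(y,v)$ of $D$ is \emph{$T$-free} if it is not in $T$ and $v$ is not an ancestor of $y$ in $T$. The next proof splits such arcs into left and right ones, as in \cite[Theorem 2]{DT}. The gain comes from observing that the conflicts on one side form a forest.

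\begin{lemma}\label{swap}
Let $T$ be an outbranching with $\ell$ leaves. Let $X$ be a set of vertices, each of which is an only child in $T$ and is the head of a $T$-free arc whose tail is not a leaf of $T$. Then an outbranching with at least $\ell+|X|/4$ leaves can be found in polynomial time.
\end{lemma}
\emph{Proof}: For $v\in X$, let $p(v)$ be its parent and let $y(v)$ be the tail of such an arc. Consider a preorder of $T$, and the preorder obtained by reversing the order of the children at every vertex. Since $v$ is not an ancestor of $y(v)$, the vertex $y(v)$ precedes $v$ in at least one of them. So for one of the two orders, say $\prec$, the set $X'=\{v\in X: y(v)\prec v\}$ has at least $|X|/2$ elements.

An only child immediately follows its parent in $\prec$. Hence $y(v)\prec p(v)$ for $v\in X'$. Join two vertices $v,v'\in X'$ when $y(v)=p(v')$. This implies $v'\prec v$, and $v$ determines $v'$. Thus each vertex has at most one earlier neighbour, and the graph is a forest. Take an independent set $X''$ of it with $|X''|\ge |X'|/2$.

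For every $v\in X''$, replace the arc $(p(v),v)$ by $(y(v),v)$. All arcs still increase along $\prec$, so the result is an outbranching. The leaves of $T$ remain leaves. Each $p(v)$ with $v\in X''$ loses its only child and receives none, so it is a new leaf. $\square$

\medskip
For $S\subseteq V(D)$, an \emph{$S$-fork} is a vertex with two outneighbours $v,w\notin S$ and an in-neighbour different from both $v$ and $w$.

\begin{theorem}\label{forks}
Let $D$ be 2-connected. One can find in polynomial time a set $S$ and an outbranching, with $a$ leaves say, such that:
\begin{itemize}
\item $S$ contains the outneighbours of $r$, and every vertex has at most two outneighbours outside $S$;
\item the set $U$ of $S$-forks satisfies $|U|+2|S|\le 16a-12$.
\end{itemize}
\end{theorem}
\emph{Proof}: Take the order of Lemma~\ref{order}. An arc $(u,v)$ is \emph{forward} if $u=r$ or $u<v$, and \emph{backward} if $u=r$ or $u>v$. Each of the two kinds forms an acyclic digraph in which every vertex other than $r$ has an in-neighbour.

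We build an outbranching $T_1$ from forward arcs, by the greedy method used for acyclic digraphs in \cite{SSW}. Scan the vertices, beginning with $r$. If the current vertex has at least two forward outneighbours that have no parent yet, it \emph{adopts} all of them. After the scan, give each remaining vertex other than $r$ an arbitrary forward in-neighbour as its parent. Let $S_1$ be the set of adopted vertices, and let $\ell_1$ be the number of leaves of $T_1$.

A vertex has at most one forward outneighbour outside $S_1$, and if it has one then it has adopted nobody. Consequently every vertex outside $S_1\cup\{r\}$ is an only child in $T_1$. Since $d\le 2(d-1)$ for $d\ge2$, formula (\ref{count}) gives $|S_1|\le 2(\ell_1-1)$.

Define $T_2,S_2,\ell_2$ in the same way from the backward arcs, and put $S=S_1\cup S_2$. The first item holds. For $i=1,2$, consider the vertices outside $S$ that are heads of $T_i$-free arcs. Let $X_i$ consist of those for which the tail can be chosen not to be a leaf of $T_i$, and let $Y_i$ consist of the others. By the first item, $|Y_i|\le 2\ell_i$. Apply Lemma~\ref{swap} to $(T_1,X_1)$ and to $(T_2,X_2)$, and keep the better outbranching. Its number $a$ of leaves satisfies $|X_i|\le4(a-\ell_i)$ for both $i$.

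It remains to count the forks. Let $u\in U$. Its outneighbours outside $S$ are two vertices $v,w$ with $w<u<v$. If $u$ is not a leaf of $T_1$, then $v$ is its only child in $T_1$. The same holds for $w$ and $T_2$.

Say that $u$ is of the \emph{first kind} if it is a leaf of neither tree, and either $(u,v)$ is $T_2$-free or $(u,w)$ is $T_1$-free. Then $u$ is the parent in $T_1$ of a vertex of $X_2$, or the parent in $T_2$ of a vertex of $X_1$. So there are at most $|X_1|+|X_2|$ forks of the first kind.

We claim that every other fork $u\notin S$ is the head of a $T_1$-free or $T_2$-free arc. Note that $u$ is not an outneighbour of $r$. If $u$ is a leaf of one tree, then its in-arc in the other tree is free for the first one. Otherwise $v$ is an ancestor of $u$ in $T_2$, and $w$ is an ancestor of $u$ in $T_1$. Let $z\notin\{v,w\}$ be an in-neighbour of $u$. By symmetry we may assume $z<u$.
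\begin{itemize}
\item If $z$ is not the parent of $u$ in $T_1$, then $(z,u)$ is $T_1$-free, because proper descendants of $u$ in $T_1$ are larger than $u$.
\item If $z$ is that parent, then $w$ is a proper ancestor of $z$ in $T_1$, so $w<z$. All proper descendants of $u$ in $T_2$ are at most $w$, because $w$ is its only child there. Hence $(z,u)$ is $T_2$-free.
\end{itemize}
This proves the claim. Therefore $|U|\le |S|+\sum_i(2|X_i|+|Y_i|)$, and
\[
|U|+2|S|\le\sum_{i=1}^2\bigl(8(a-\ell_i)+2\ell_i+6(\ell_i-1)\bigr)=16a-12.\quad\square
\]

\section{Reduction Rules}\label{srules}

We start with the preprocessing of \cite{DT}.
\begin{itemize}
\item[(0)] If some vertex is not reachable from $r$, answer FALSE. Otherwise delete the arcs entering $r$, and the arcs that enter an outneighbour of $r$ from a vertex other than $r$.
\item[(1)] If $x$ is a cutvertex, join every in-neighbour of $x$ to every outneighbour of $x$, omitting loops, and delete $x$.
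\end{itemize}
These operations do not change the family of feasible sets. For Rule (0) this is clear. For Rule (1), no feasible set contains $x$. If $x\notin L$, the rule preserves the $L$-reachability of all other vertices, and one of them can only be reached through $x$. When the rules no longer change $D$, either two vertices remain and the problem is trivial, or $D$ is 2-connected. We assume the latter.

A vertex is \emph{plain} if it has exactly two in-neighbours and both are also its outneighbours. All other vertices, including $r$, are \emph{special}. Each connected component of the plain vertices is a path $P=(x_1,\dots,x_m)$ with arcs in both directions, which we call a \emph{bipath}. Exactly two arcs enter $P$. They are $(x_0,x_1)$ and $(x_{m+1},x_m)$, where $x_0$ and $x_{m+1}$ are special, and $x_0\neq x_{m+1}$ by 2-connectivity. Every arc leaving $P$ ends at a special vertex. A feasible set meets $P$ in at most two vertices, and if in two then they are consecutive, since otherwise a vertex between them would be cut off.

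Let $s$ be the number of special vertices, and let $P_1,\dots,P_h$ be the bipaths. A special vertex other than $r$ has indegree at least $3$ or has an in-arc lying in no 2-circuit. By \cite[Theorems 1 and 2]{DT}, there are at most $6\,\ml(D)$ vertices of the first sort and at most $24\,\ml(D)$ of the second. Thus
\begin{equation}\label{special}
s-1\le 30\,\ml(D).
\end{equation}

Read a bipath from one of its two ends. Its $j$th \emph{window} is $\{x_{2j-1},x_{2j}\}$, where $2j\le m$. A \emph{transversal} of size $d\ge0$ is a set of distinct special vertices $v_1,\dots,v_d$ such that, for one of the two readings, each $v_j$ has an in-neighbour in the $j$th window. For $i=1,\dots,h$ in turn, let $W_i$ be a largest transversal $W$ of $P_i$ satisfying
\begin{equation}\label{load}
\sum_{i'<i}|W\cap W_{i'}|\le 4(i-1),
\end{equation}
and put $d_i=|W_i|$. To find $W_i$, give each special vertex a cost equal to the number of earlier sets $W_{i'}$ containing it. Then solve one minimum-cost bipartite matching problem for each reading and each size.

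The remaining two rules are applied once, in this order.
\begin{itemize}
\item[(2)] If $s>30k$ or $h\ge s+k$, answer TRUE.
\item[(3)] In every bipath $P_i$ with more than $4d_i+7$ vertices, keep the first $2d_i+3$ and the last $2d_i+3$ vertices, and contract the others into a single vertex.
\end{itemize}

Contracting the middle of a bipath, and the argument below for undoing it, appear in \cite{KPSXZ}. What is new is the choice of the numbers $d_i$, for which the contraction loses nothing.

\begin{lemma}\label{ends}
There is a maximum feasible set $L$ such that, for every $i$, the set $L\cap P_i$ lies among the first $2d_i+3$ or among the last $2d_i+3$ vertices of $P_i$.
\end{lemma}
\emph{Proof}: The \emph{depth} of $L$ in a bipath $P$ is the number of vertices of $P$ before $L\cap P$ or the number after it, whichever is smaller. It is $0$ if $L\cap P$ is empty. Choose a maximum feasible set $L$ with the smallest sum of depths, and an outbranching $T$ with leaf set $L$. It suffices to show that the depth in $P_i$ is at most $2d_i+1$. Suppose instead that the depth in $P=P_i$ is at least $2d$, where $d=d_i+1$.

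The vertices of $P$ before $L\cap P$ are descendants of $x_0$ in $T$, and those after it are descendants of $x_{m+1}$. In particular $x_0,x_{m+1}\notin L$. Reversing $P$ if necessary, assume that $x_0$ is not an ancestor of $x_{m+1}$. Then the paths of $T$ from $r$ to $x_0$ and to $x_{m+1}$ both avoid the first $d$ windows $I_1,\dots,I_d$.

For $j\le d$, put $L_j=(L\setminus P)\cup I_j$. This set is larger than $L$, or has the same size and a smaller sum of depths. So it is not feasible, and the set $Z_j$ of vertices that are not $L_j$-reachable is nonempty. The vertices $x_0$ and $x_{m+1}$ are $L_j$-reachable and lie outside $L_j$. Hence $Z_j\cap P=\emptyset$.

Let $z\in Z_j$. The path of $T$ from $r$ to $z$ must meet $I_j$. Let $y$ be its last vertex in $P$, and let $v$ be the next vertex. No interior vertex of this path after $y$ lies in $L_j$, so $v\in Z_j$. Since $y$ is $L_j$-reachable and $v$ is not, we have $y\in I_j$. As $y$ depends only on $z$, the sets $Z_1,\dots,Z_d$ are pairwise disjoint. We have also found in each $Z_j$ a special vertex $v_j$ with an in-neighbour in $I_j$. Thus $W=\{v_1,\dots,v_d\}$ is a transversal of $P$.

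Now fix $i'<i$. The vertices of $W\cap W_{i'}$ have in-neighbours in distinct windows of $P_{i'}$. Choose one for each of them. At most two of the chosen vertices lie in $L$. Suppose that a chosen vertex $y\notin L$ is an in-neighbour of $v_j$. The component of $P_{i'}-L$ containing $y$ is strongly connected and disjoint from $L_j$. Since $v_j$ is not $L_j$-reachable, this whole component lies in $Z_j$. There are at most two components and the sets $Z_j$ are disjoint, so this happens for at most two values of $j$.

Hence $|W\cap W_{i'}|\le4$ for all $i'<i$. So $W$ satisfies (\ref{load}) and is larger than $W_i$, a contradiction. $\square$

\begin{lemma}\label{safe}
Rule (2) is correct, and Rule (3) preserves $\ml(D)$.
\end{lemma}
\emph{Proof}: The case $s>30k$ follows from (\ref{special}). In any outbranching, each bipath contains a vertex with no child in that bipath. This vertex is a leaf or has a special child. So there are at least $h-s$ leaves, which settles the other case.

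Let $D'$ be the result of Rule (3). The set given by Lemma~\ref{ends} avoids all contracted vertices, so it is feasible in $D'$. Conversely, take an outbranching of $D'$ and a vertex $x$ obtained by contracting a path $Q$. The parent of $x$ is one of its two neighbours on the bipath. Replace $x$ by $Q$, directed away from that parent, and attach each child of $x$ to one of its in-neighbours in $Q$. If $x$ was a leaf, the last vertex of $Q$ is now a leaf. All other leaves are kept. $\square$

\section{Subquadratic kernel}\label{skernel}

\begin{theorem}\label{kernel}
\RMO{} has a kernel with $O(k^{3/2})$ vertices, which does not increase $k$.
\end{theorem}
\emph{Proof}: Apply the rules of Section~\ref{srules}. This takes polynomial time and preserves the answer. If the instance has not been decided, then $s\le30k$ and $h<31k$.

We bound $\Delta=\sum_i d_i$ by the double counting of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. For a special vertex $v$, let $n_v$ be the number of sets $W_i$ containing it. Then $\sum_v n_v=\Delta$, and (\ref{load}) gives
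\[
\sum_v n_v(n_v-1)=2\sum_{i'<i}|W_i\cap W_{i'}|\le4h^2.
\]
By the Cauchy--Schwarz inequality, $\Delta^2\le s(4h^2+\Delta)$, and so $\Delta\le s+2h\sqrt s$. After Rule (3), the number of vertices is at most
\[
s+\sum_i(4d_i+7)\le5s+7h+8h\sqrt s=O(k^{3/2}).\quad\square
\]

\section{No linear kernel}\label{slower}

A digraph on $O(k)$ vertices is described by $O(k^2)$ bits. We show that an instance with parameter $k$ can make use of about $k^2\log k$ bits. The reason is that a long bipath holds at most two leaves, while the position at which an arc leaves it carries about $\log k$ bits. A linear kernel would therefore compress by a logarithmic factor, and we then amplify this saving by iteration.

Arranging many instances in a table is a standard device \cite{DM}. The induced matchings that we use to read many entries at once are the simplest case of a construction of Alon, Moitra and Sudakov \cite[Section 2.2]{AMS}. Logarithms are binary, and $[n]=\{1,\dots,n\}$.

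\begin{lemma}\label{compose}
Let $A$ be a language in NP, let $N$ be large, and put $\lambda=\lceil\log N\,(\log\log N)^2\rceil$. There is an integer $t=t(N)$ with $N^2\le t\le2^{O(\lambda)}$ for which the following holds. From $t$ strings of length $N$, one can compute in time polynomial in $t$ an instance $(D,r,k)$ with $k^2=O(tN/\lambda)$ that is TRUE if and only if one of the strings is in $A$.
\end{lemma}
\emph{Proof}: Let $q$ be a prime with $2^\lambda+2\le q\le2^{\lambda+2}$. Let $m=2^d$ be the least power of two with $m\lambda\ge2N$. Then $m\le4N/\lambda$ and $2\le d\le\log N$. Put $X=[d]^d$. As $|X|\le2^{\log N\log\log N}$, any fixed polynomial in $N$, $|X|$ and $\lambda$ is less than $q$ for large $N$.

\medskip
\emph{The table.} Two elements of $X$ are \emph{opposite} if they differ in every coordinate. A \emph{box} is a product of $d$ two-element subsets of $[d]$. List the elements of a box $B$ lexicographically as $x^B_1,\dots,x^B_m$. Each $x^B_i$ has exactly one opposite in $B$, denoted by $y^B_i$. Every ordered pair of opposites equals $(x^B_i,y^B_i)$ for exactly one $(B,i)$. So the number $\beta$ of boxes satisfies
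\[
\beta m=(d(d-1))^d\ge|X|^2/4.
\]

A \emph{point} is an element of $[q]\times\mathbb Z_q$. A \emph{line} $\ell$ consists of the points $\ell(j)=(j,\alpha j+\alpha')$ with $j\in[q]$, for some $\alpha,\alpha'\in\mathbb Z_q$. There are $q^2$ lines, and two distinct lines share at most one point. Every point outside a line $\ell$ lies on a line disjoint from $\ell$.

Put $t=\beta q^4$, so that $q^4\le t\le q^5$. Index the input strings by the triples $(B,\ell,u)$, where $B$ is a box, $\ell$ is a line and $u\in[q^2]$. Pad a string with zeros and cut it into $\lambda$-bit integers $w_1,\dots,w_{m/2}$. Its \emph{code} is
\[
(w_1+1,\ q-2-w_1,\ \dots,\ w_{m/2}+1,\ q-2-w_{m/2})\in[q-2]^m.
\]
All codes have the same sum. So two codes are equal as soon as one is coordinatewise at most the other. Let $\mu(x^B_i,y^B_i,\ell,u)$ be the $i$th entry of the code of the string $(B,\ell,u)$. This defines $\mu(x,y,\ell,u)$ whenever $x$ and $y$ are opposite.

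\medskip
\emph{The parts of $D$.} Apart from $r$, the digraph consists of parts of four kinds.
\begin{itemize}
\item A \emph{sink} is a vertex of outdegree $0$.
\item A \emph{selector} over a finite set has one vertex for each element. These vertices are outneighbours of $r$, and they are the in-neighbours of a new sink.
\item A \emph{switch} $g$ comes with a \emph{twin} $\bar g$, which is an outneighbour of $r$. The two are the in-neighbours of a new sink.
\item A \emph{track} is a path on vertices numbered $1,\dots,q$, with arcs in both directions. Arcs from outside enter it only at its two ends.
\end{itemize}
All outneighbours of selector vertices and of twins will be sinks.

A feasible set misses a vertex of each selector and a vertex of each pair $\{g,\bar g\}$. It contains at most two vertices of each track, and if two then they are consecutive. Call a set \emph{tight} if it consists of all sinks, all but one vertex of each selector, one vertex of each pair, and two consecutive vertices of each track. Let $k$ be the common size of the tight sets. The instance is TRUE if and only if some tight set is feasible.

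A tight set $L$ gives each selector a \emph{value}, namely its element outside $L$. A \emph{clause} is a further sink whose in-neighbours are selector vertices or twins. It is $L$-reachable exactly when one of them is outside $L$. In particular, a clause on $\bar g$ and some vertices of one selector says that if $g\notin L$, then the value of this selector lies in a prescribed set.

\medskip
\emph{The construction.} We use selectors whose values are a box $B$, a line $\ell^*$, a number $u^*\in[q^2]$, and a number $p_x\in[q-2]$ for each $x\in X$. Consider the condition
\begin{equation}\label{check}
(p_{x^B_1},\dots,p_{x^B_m})\text{ is the code of a string of length $N$ in $A$.}
\end{equation}
It is an NP property of the binary representations of $B$ and the $p_x$. So it has a nondeterministic circuit of fan-in two and size polynomial in $|X|\lambda$, hence less than $q$. Give every input bit, guessed bit and gate a selector over $\{0,1\}$. A constant number of clauses per gate force correct evaluation and output $1$. For each input bit and each $c\in\{0,1\}$, add a clause saying that this bit is $c$, or that the selector from which it is read has a value in which this bit is $1-c$. These $O(q)$ clauses can be satisfied exactly when (\ref{check}) holds.

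There is a track $(x,\ell)$ for every $x\in X$ and every line $\ell$. The switches are listed below, for $i\in[m]$, $x,y\in X$, $u\in[q^2]$, all lines $\ell$ and all points $z$. At most two clauses per switch say that it can be outside $L$ only when it is \emph{allowed}.

\begin{center}\small
\begin{tabular}{lll}
switch & outneighbours other than sinks & allowed when\\\hline
$e_i$ $(i<m)$ & all $g_{i+1,x}$ & always\\
$e_m$ & all other switches except the $v_{x,z}$ & always\\
$g_{i,x}$ & all $a_{x,\ell}$ & $x=x^B_i$\\
$a_{x,\ell}$ & vertex $q$ of track $(x,\ell)$ & $\ell=\ell^*$\\
$c_{y,u}$ & all $g'_{i,y}$ & $u=u^*$\\
$g'_{i,y}$ & $e_i$ & $y=y^B_i$\\
$v_{x,z}$ & both ends of each track $(x,\ell)$ with $z\in\ell$ & $z=\ell^*(j)$, $j<p_x$\\
$v'_{x,z}$ & the same ends, and $v_{x,z}$ & $z=\ell^*(j)$, $j\ge p_x$\\
$b_{x,\ell}$ & both ends of track $(x,\ell)$; all $v_{x,z}$, $z\in\ell$ & $\ell\cap\ell^*=\emptyset$
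\end{tabular}
\end{center}

We write $e_0=r$ and add arcs from $r$ to all $g_{1,x}$. Vertex $j$ of track $(x,\ell)$ has an arc to $v_{x,\ell(j)}$. Finally, for every $y$ opposite to $x$ and every $u$, vertex $\mu(x,y,\ell,u)+2$ of this track has an arc to $c_{y,u}$.

There are $|X|q^2$ tracks and $O(|X|q^2)$ vertices outside the tracks. Hence
\[
k^2=O(|X|^2q^4)=O(mt)=O(tN/\lambda).
\]
The construction takes time polynomial in $q$.

\medskip
\emph{A feasible tight set yields a string in $A$.} Let $L$ be feasible and tight. Then (\ref{check}) holds, and every switch that is not allowed lies in $L$. Let $j_x$ and $j_x+1$ be the vertices of $L$ on track $(x,\ell^*)$.

We first show that $j_x\ge p_x$. Suppose not, and let $z=\ell^*(j_x)$. Let $Z$ consist of $v_{x,z}$ and the tracks $(x,\ell)$ with $z\in\ell\ne\ell^*$. An arc entering $Z$ from outside has one of the following tails, where $\ell$ is such a line:
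\begin{itemize}
\item vertex $j_x$ of track $(x,\ell^*)$;
\item one of the switches $v'_{x,z}$, $a_{x,\ell}$, $b_{x,\ell}$;
\item a switch $v_{x,z'}$ or $v'_{x,z'}$ with $z'\in\ell$ and $z'\ne z$.
\end{itemize}
None of these switches is allowed. In the last case this is because $\ell$ meets $\ell^*$ only in $z$. So all the tails lie in $L$, and no vertex of $Z$ is $L$-reachable, a contradiction.

Now follow an $L$-path to $e_m$. It uses no sink, selector vertex or twin. Suppose that it has arrived at $e_{i-1}$, where $i\le m$, and put $x=x^B_i$. It must continue through $g_{i,x}$ and $a_{x,\ell^*}$ to vertex $q$ of track $(x,\ell^*)$. On this track it stays among the vertices numbered at least $j_x+2$. Since $j_x\ge p_x$, the switches $v_{x,z}$ attached to these vertices are not allowed. So the path leaves the track to some $c_{y,u^*}$ with $y$ opposite to $x$, and then goes to some $g'_{i',y}$ with $y=y^B_{i'}$. The only opposite of $x$ in $B$ is $y^B_i$. Hence $i'=i$, and the path arrives at $e_i$. The position at which it left the track shows that
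\[
\mu(x^B_i,y^B_i,\ell^*,u^*)\ge j_x\ge p_x.
\]
By induction this holds for all $i\in[m]$. So the code in (\ref{check}) equals the code of the string $(B,\ell^*,u^*)$, and this string is in $A$.

\medskip
\emph{A string in $A$ yields a feasible tight set.} Let the string $(B,\ell^*,u^*)$ be in $A$. Choose the $p_{x^B_i}$ to be the entries of its code, and put $p_x=1$ for $x\notin B$. Give the selectors of the circuit the values of an accepting computation. Leave exactly the allowed switches outside $L$. Put into $L$ the vertices $p_x,p_x+1$ of each track $(x,\ell^*)$, and the vertices $1,2$ of every other track. This determines a tight set $L$ that satisfies all clauses.

The route described above is an $L$-path to $e_m$. So all switches other than the $v_{x,z}$ are $L$-reachable. A track is entirely $L$-reachable once both its ends are entered from an allowed $L$-reachable switch. For track $(x,\ell^*)$, the switch $v'_{x,\ell^*(q)}$ does this. Next, $v_{x,z}$ is reached from that track if $z=\ell^*(j)$ with $j<p_x$, from $v'_{x,z}$ if $z$ is another point of $\ell^*$, and from an allowed $b_{x,\ell}$ if $z\notin\ell^*$. Any other track $(x,\ell)$ is entered from $b_{x,\ell}$ if $\ell$ misses $\ell^*$, and from $v_{x,z}$ or $v'_{x,z}$ if $\ell$ meets $\ell^*$ in $z$. Finally, every sink has an $L$-reachable in-neighbour outside $L$. So $L$ is feasible. $\square$

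\begin{theorem}\label{lower}
Let $0<\varepsilon\le1/2$. If \RMO{} has a kernel with $O(k(\log k)^{1/2-\varepsilon})$ vertices, then every language in coNP has nondeterministic circuits of size $2^{n^{o(1)}}$.
\end{theorem}
\emph{Proof}: Encode an instance with $n$ vertices in $O(n^2)$ bits, using its adjacency matrix and capping the parameter at $n$. Let $A$ consist of the strings $w10^i$ in which $w$ encodes a TRUE instance and $i\geq0$. This language is NP-complete and allows padding. Put $\gamma=2\varepsilon$.

Apply Lemma~\ref{compose} to $A$, and then apply the kernel. Since $\log k=O(\lambda)$, the output has $O(k^2(\log k)^{1-\gamma})=O(tN/\lambda^\gamma)$ bits. As $\lambda/\log N$ tends to infinity, for large $N$ we can pad it to length exactly
\[
N'=\lfloor tN/(\log N)^\gamma\rfloor.
\]
Thus, in time polynomial in $N'$, we map $t$ strings of length $N$ to one string of length $N'$, which is in $A$ if and only if one of the $t$ strings is. Moreover $N^2\le t\le N'$ and $\log N'=O(\log N\,(\log\log N)^2)$.

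We iterate this map along a tree of depth $J=\lceil\sqrt{2\log N/\gamma}\,\rceil+1$. Put $N_0=N$, $N_{j+1}=N_j'$ and $\tau=t(N_0)\cdots t(N_{J-1})$. We obtain a map $F$ from $\tau$ strings of length $N$ to one string of length $N_J$, which is again in $A$ if and only if one of the inputs is. Since $\log N_j\ge2^j$,
\[
\frac{N_J}{\tau}\le N\prod_{j<J}(\log N_j)^{-\gamma}\le N\,2^{-\gamma J(J-1)/2}\le1.
\]
On the other hand, $\log N_{j+1}\le(\log N)^3\log N_j$ as long as $\log N_j\le N$. By induction, $\log N_j\le(\log N)^{3J+1}=N^{o(1)}$ for all $j\le J$. So $\tau$ and the time needed to compute $F$ are at most $2^{N^{o(1)}}$.

We finish with the covering argument of Fortnow and Santhanam \cite{FS}, in the form used by Dell and van Melkebeek \cite{DvM}. Let $Y$ be a nonempty set of strings of length $N$ outside $A$. The map $F$ has at most $2^\tau$ values, so some value has at least $(|Y|/2)^\tau$ preimages in $Y^\tau$. This value is outside $A$, and at least half of the strings of $Y$ occur in its preimages. Remove these strings and repeat. We obtain a list of at most $N+1$ values outside $A$, such that every string of length $N$ outside $A$ occurs in a preimage of one of them.

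A circuit can now guess a $\tau$-tuple containing its input, compute $F$, and accept if the result is on the list. It accepts exactly the strings outside $A$, and has size $2^{N^{o(1)}}$. Polynomial-time reductions extend this bound to all of coNP. $\square$

\medskip
The proof only uses that the kernel outputs $O(k^2(\log k)^{1-2\varepsilon})$ bits. The kernel of \cite{DT} has $O(k^2)$ arcs and so fits in $O(k^2\log k)$ bits. Hence counting bits cannot raise the exponent $1/2$ in Theorem~\ref{lower}.

\section{Approximation}\label{sapprox}

Theorem~\ref{forks} gives a good outbranching when there are many forks. We combine it with an outbranching that gives the forks as many children as possible.

\begin{theorem}\label{approx}
Given a digraph $D$ in which every vertex is reachable from $r$, one can find in polynomial time an outbranching with at least $\frac2{17}\ml(D)$ leaves.
\end{theorem}
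\emph{Proof}: Rules (0) and (1) preserve the feasible sets, so we may assume that $D$ is 2-connected. Compute $S$, $U$ and an outbranching with $a$ leaves by Theorem~\ref{forks}. Use Edmonds' algorithm for optimum branchings \cite{Edm} to compute a second outbranching, with as many arcs having their tail in $U$ as possible. Let $a'$ be its number of leaves. We return the better of the two.

Fix an optimal outbranching. Let $d(u)$ be the number of children of $u$ in it, and let $c(u)$ be the number of those that lie in $S$. The second outbranching has at least $\sum_{u\in U}d(u)$ arcs with tail in $U$. So (\ref{count}) gives
\[
a'\ge1+\sum_{u\in U}(d(u)-1),\qquad \ml(D)=1+\sum_u(d(u)-1)^+.
\]
Since $2x^+-x=|x|$, it follows that
\[
2\,\ml(D)-a'\le1+\sum_{u\in U}|d(u)-1|+2\sum_{u\notin U}(d(u)-1)^+.
\]
Every vertex has at most two children outside $S$, so $|d(u)-1|\le1+c(u)$. A vertex with two children outside $S$ is not $r$, and its parent is an in-neighbour different from both children, so it is an $S$-fork. Hence $(d(u)-1)^+\le c(u)$ for $u\notin U$. As $\sum_uc(u)\le|S|$, we obtain
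\[
2\,\ml(D)-a'\le1+|U|+2|S|\le16a.
\]
Therefore $\ml(D)\le\frac{17}2\max(a,a')$. $\square$

\medskip
Trying every root gives the same factor when the root is not prescribed.

\section{Conclusion}

\RMO{} has a kernel with $O(k^{3/2})$ vertices and a factor $17/2$ approximation algorithm. Under the assumption stated in the introduction it has no linear kernel, in contrast with its undirected and acyclic versions. Under the same assumption, the linear approximate kernel of \cite{KPSXZ} cannot be made exact.

The best kernel size remains undetermined between roughly $k\sqrt{\log k}$ and $k^{3/2}$. We do not know whether a linear kernel can be excluded assuming only $\mathrm{coNP}\not\subseteq\mathrm{NP/poly}$. We also see no reason for the factor $17/2$ to be optimal.

\begin{thebibliography}{99}\small
\bibitem{AFGKS} N.~Alon, F.~Fomin, G.~Gutin, M.~Krivelevich and S.~Saurabh. Spanning directed trees with many leaves. \emph{SIAM J. Discrete Math.} 23(1):466--476, 2009.
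\bibitem{AMS} N.~Alon, A.~Moitra and B.~Sudakov. Nearly complete graphs decomposable into large induced matchings and their applications. arXiv:1111.0253.
\bibitem{BFF} D.~Binkele-Raible, H.~Fernau, F.~Fomin, D.~Lokshtanov, S.~Saurabh and Y.~Villanger. Kernel(s) for problems with no kernel: on out-trees with many leaves. \emph{ACM Trans. Algorithms} 8(4), 2012.
\bibitem{BKPS} M.~Bonamy, \L.~Kowalik, M.~Pilipczuk and A.~Soca\l a. Linear kernels for outbranching problems in sparse digraphs. arXiv:1509.01675.
\bibitem{CR} J.~Cheriyan and J.~Reif. Directed $s$-$t$ numberings, rubber bands, and testing digraph $k$-vertex connectivity. \emph{Combinatorica} 14(4):435--451, 1994.
\bibitem{DGKY} J.~Daligault, G.~Gutin, E.~J.~Kim and A.~Yeo. FPT algorithms and kernels for the directed $k$-leaf problem. \emph{J. Comput. Syst. Sci.} 76(2):144--152, 2010.
\bibitem{DT} J.~Daligault and S.~Thomass\'e. On finding directed trees with many leaves. \emph{Proc. IWPEC 2009}, 86--97. Statements are numbered as in arXiv:0904.2658.
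\bibitem{DM} H.~Dell and D.~Marx. Kernelization of packing problems. \emph{Proc. SODA 2012}.
\bibitem{DvM} H.~Dell and D.~van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. \emph{J. ACM} 61(4), 2014.
\bibitem{DV} M.~Drescher and A.~Vetta. An approximation algorithm for the maximum leaf spanning arborescence problem. \emph{ACM Trans. Algorithms} 6(3), 2010.
\bibitem{Edm} J.~Edmonds. Optimum branchings. \emph{J. Res. Nat. Bur. Standards} 71B:233--240, 1967.
\bibitem{EFLR} V.~Estivill-Castro, M.~Fellows, M.~Langston and F.~Rosamond. FPT is P-time extremal structure I. \emph{Proc. ACiD 2005}.
\bibitem{FL} C.~G.~Fernandes and C.~N.~Lintzmayer. How heavy independent sets help to find arborescences with many leaves in DAGs. arXiv:2111.13464.
\bibitem{FS} L.~Fortnow and R.~Santhanam. Infeasibility of instance compression and succinct PCPs for NP. \emph{J. Comput. Syst. Sci.} 77(1):91--106, 2011.
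\bibitem{GT} L.~Georgiadis and R.~E.~Tarjan. Dominator tree certification and divergent spanning trees. \emph{ACM Trans. Algorithms} 12(1), 2016.
\bibitem{KST} T.~K\H{o}v\'ari, V.~T.~S\'os and P.~Tur\'an. On a problem of K.~Zarankiewicz. \emph{Colloq. Math.} 3:50--57, 1954.
\bibitem{KPSXZ} M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue and M.~Zehavi. After ETH: foundations of subexponential parameterized algorithms. arXiv:2612.03668.
\bibitem{Neu} M.~Neuwohner. A $4/3$-approximation for the maximum leaf spanning arborescence problem in DAGs. \emph{Proc. IPCO 2024}.
\bibitem{SSW} N.~Schwartges, J.~Spoerhase and A.~Wolff. Approximation algorithms for the maximum leaf spanning tree problem on acyclic digraphs. \emph{Proc. WAOA 2011}.
\bibitem{Solis} R.~Solis-Oba. 2-approximation algorithm for finding a spanning tree with maximum number of leaves. \emph{Proc. ESA 1998}, 441--452.
\bibitem{ZZ} Z.~Zhang and A.~Zhang. Improved approximation algorithms for two spanning tree problems. arXiv:2612.16418.
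\end{thebibliography}

\end{document}
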